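\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ww}{\mathbf{w}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{ht}

\title{One Power Decides Whether All Powers of a Word are Reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that, in an infinite irreducible Coxeter group of rank $n$, all powers of a word using each generator exactly once are reduced. We extend this to words using each generator at least once: all powers are reduced as soon as the power with exponent $n+140$ is. This exponent is optimal up to the additive constant. We also give an exponent which depends only on the largest rank $d$ of a finite parabolic subgroup, and which is exactly optimal for every $d \geq 285$. Neither exponent depends on the length of the word or on the labels of the diagram.
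\end{abstract}

\maketitle

Let $(W,S)$ be a Coxeter system of finite rank $n$. An element $w$ is called \emph{straight}, or \emph{logarithmic}, if $\ell(w^k)=k\ell(w)$ for all $k \geq 1$. Howlett \cite{Howlett} showed that the Coxeter elements of an infinite group have infinite order. For $W$ infinite and irreducible, Kleiner and Pelley \cite{KP} showed that they are straight if $W$ is the Weyl group of a quiver, and Speyer \cite{Speyer} removed this restriction. Another proof was given by H.~Eriksson and K.~Eriksson \cite{EE}. Speyer's theorem was carried over to many cyclically fully commutative elements in \cite{BBEEGM}, and to twisted Coxeter elements of affine groups by He and Nie \cite{HN}. The most general result is due to Marquis \cite{Marquis}. He shows that a cyclically reduced element is straight if and only if no element obtained from it by braid moves and cyclic shifts has a reduced factorization $w_I n_I$, with $w_I \neq 1$ in a finite standard parabolic subgroup $W_I$ and $n_I$ normalizing $W_I$.

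In this note we ask how long the powers of an arbitrary word can remain reduced without remaining so forever. Reduced words are recognized by a finite automaton, by the work of Brink and Howlett \cite{BH}, so the number of states gives a bound for each $W$. That number can be exponential in $n$, and it is unbounded for fixed $n$. The true answer is the rank, up to an absolute additive constant.

\begin{theorem} \label{ByRank}
Let $W$ be an infinite, irreducible Coxeter group of rank $n$, and let $\ww$ be a word in which every simple generator occurs. Then either every power of $\ww$ is reduced, or else $\ww$ repeats a letter and $\ww^{n+140}$ is not reduced.
\end{theorem}

The case of words with no repeated letter is Speyer's theorem. With a single repetition, the first non-reduced power can already be $\ww^{n-1}$ (Proposition~\ref{ExRank}). The rank can also be replaced by a quantity which is often far smaller, and here we find the exact threshold in all but finitely many cases.

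\begin{theorem} \label{ByDim}
Let $W$ and $\ww$ be as in Theorem~\ref{ByRank}, and suppose that the finite parabolic subgroups of $W$ have rank at most $d$. If $\ww^k$ is reduced for one exponent
$$k > \max \left( d+140,\ 3 \left\lfloor \frac{d-1}{2} \right\rfloor \right),$$
then every power of $\ww$ is reduced. For each $d \geq 285$, this is false with $\geq$ in place of $>$.
\end{theorem}

Corollary~\ref{General} gives the corresponding statement for all words in all Coxeter groups. The constant $140$ has not been optimized. We do not determine the best additive constant in Theorem~\ref{ByRank}, or the exact threshold in Theorem~\ref{ByDim} when $d<285$.

Our main tool is Proposition~\ref{Key}. Roughly, it says that roots whose walls meet all the walls crossed by $139$ consecutive copies of $\ww$ span a positive semidefinite space. Results of this flavor, with constants depending on $W$, were proved by Caprace \cite{Caprace}. Our constant is absolute because it comes from McMullen's bound \cite{McMullen} on spectral radii in Coxeter groups.

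\section{Conventions regarding Roots and Reflection Subgroups} \label{conventions}

Standard material can be found in \cite{Humph} and \cite{Krammer}. The group $W$ acts on the real vector space $V$ with basis $(\alpha_s)_{s \in S}$ by $sv=v-B(v,\alpha_s)\alpha_s$, where $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. Thus $B(\beta,\beta)=2$ for every root $\beta$. We write $[v]_s$ for the coordinates of $v$, and $\hgt(v)$ for their sum. We write $v \leq v'$ if $v'-v$ has nonnegative coordinates. For $I \subseteq S$, put $\Pi_I=\{\alpha_s : s \in I\}$ and let $V_I$ be its span. The support of a root is connected, and a bounded subset of $V$ contains only finitely many roots.

A word $x_1 \cdots x_r$ with product $g$ is reduced if and only if all the roots $x_1 \cdots x_{t-1}\alpha_{x_t}$ are positive. In that case they are distinct, and they are the \emph{inversions} of $g$, meaning the positive roots $\beta$ with $g^{-1}\beta$ negative. Two inversions $\beta$ and $\beta'$ of the same element satisfy $B(\beta,\beta')>-2$. Otherwise infinitely many roots would be positive combinations of $\beta$ and $\beta'$, and all of them would be inversions.

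Let $A$ be a finite set of roots and let $G$ be the group generated by their reflections. By \cite{Dyer}, the set $GA$ of roots of $G$ contains a \emph{canonical simple system} $\Pi$. It consists of at most $|A|$ positive roots, whose reflections are Coxeter generators of $G$. The product under $B$ of two distinct elements of $\Pi$ is either $-2\cos(\pi/m)$ for an integer $m \geq 2$, or at most $-2$. We have $GA=G\Pi$, and each root of $G$ is a nonnegative or nonpositive combination of $\Pi$. If $A$ is linearly independent, then $\Pi$ is a basis of its span.

Every nonzero coordinate of a positive root is at least $1$; see \cite{Brink}. The same holds for the coordinates of a positive root of $G$ in a basis $\Pi$ as above. Indeed, the assertion is clear in rank two, and the induction in the proof of \cite[Theorem 5.4]{Humph} reduces it to that case.

Parabolic subgroups are the conjugates of the groups $W_I$. They are closed under intersection, and every finite subgroup lies in a finite parabolic subgroup. If $B$ is positive definite on the span $U$ of some roots, then $U$ contains finitely many roots, so their reflections generate a finite group. Hence $W$ has a finite parabolic subgroup of rank at least $\dim U$.

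Call $v \in V$ \emph{antidominant} if $B(v,\alpha_s) \leq 0$ for all $s \in S$. The next lemma is familiar from the theory of the imaginary cone; see \cite{DyerCone}.

\begin{lemma} \label{anti}
\begin{enumerate}
\item If $v$ is antidominant and $g \leq g'$ in Bruhat order, then $gv \leq g'v$.
\item Let $\Pi$ be a finite set of positive roots. Let $v=\sum_{\pi \in \Pi} v_\pi \pi$, with $v_\pi>0$ and $B(v,\pi) \leq 0$ for all $\pi \in \Pi$. Then there is $h \in W$ such that $h\Pi$ consists of positive roots and $hv$ is antidominant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $g'=s_\beta g$, with $\beta$ and $g^{-1}\beta$ positive. Then $g'v-gv=-B(v,g^{-1}\beta)\beta \geq 0$.

For (2), minimize $\hgt(hv)$ among the $h$ with $h\Pi$ positive. This is possible because there are finitely many positive roots of bounded height. If $B(hv,\alpha_s)>0$, then $\alpha_s \notin h\Pi$. So $sh\Pi$ is positive and $\hgt(shv)<\hgt(hv)$, a contradiction.
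\end{proof}

Call a finite set $A$ of roots \emph{hyperbolic} if its Gram matrix is not positive semidefinite, but the Gram matrix of every proper subset is. Such a matrix is indecomposable. It is also nonsingular, since otherwise it would be congruent to a proper principal submatrix bordered by zeros. So $A$ is a basis of a space $U$ of signature $(|A|-1,1)$, and $\{x \in U : B(x,x) \leq 0\}$ is the union of two closed convex cones $\LL$ and $-\LL$. The reflections in $A$ preserve $\LL$.

The \emph{dual basis} $(\omega_\gamma)_{\gamma \in A}$ of $U$ is defined by $B(\omega_\gamma,\gamma)=-1$ and $B(\omega_\gamma,\gamma')=0$ for $\gamma' \neq \gamma$. A nonzero vector lies in $\pm\LL$ exactly when its orthogonal complement in $U$ is positive semidefinite, so each $\omega_\gamma$ lies in $\pm\LL$. For $x$, $y$, $z \in \LL$ we have
\begin{equation} \label{Lorentz}
B(x,y) \leq 0, \qquad B(x,x)B(y,y) \leq B(x,y)^2, \qquad B(z,z)B(x,y) \leq 2B(z,x)B(z,y).
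\end{equation}
(For the last inequality, take $z$ along the time axis.) If $c$ is an isometry of $U$ with an eigenvalue $\lambda>1$, then splitting off the eigenlines of $\lambda$ and $\lambda^{-1}$ shows that
\begin{equation} \label{translate}
-B(x,c^r x) \geq -\tfrac12 \lambda^r B(x,x) \qquad \text{for } x \in \LL \text{ and } r \geq 0.
\end{equation}

\begin{lemma} \label{diagram}
Suppose that the simple roots $(\alpha_s)_{s \in L}$ of a Coxeter group form a hyperbolic set. Then $|L| \leq 10$, and every Coxeter element has an eigenvalue $\lambda>1.176$. Moreover, there are $\eta \geq 1/152$ and $u=\sum u_s\alpha_s$ such that
$$u_s>0, \qquad \sum u_s^2=1, \qquad B(u,\alpha_s)=-\eta u_s.$$
The vector $u$ and all the dual basis vectors $\omega_s$ lie in the same cone $\LL$.
\end{lemma}

\begin{proof}
These are the hyperbolic Coxeter groups of \cite[Sections 6.8--6.9]{Humph}, whose ranks are at most $10$. We use the main theorem of \cite{McMullen}: in any Coxeter group, the spectral radius of an element acting on $V$ is either $1$ or at least Lehmer's number $1.17628\ldots$.

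The characteristic polynomial of a Coxeter element is $\det(XE+E^T)$, where $E$ is unitriangular and $E+E^T$ is the Gram matrix \cite{Howlett}. This monic polynomial is negative at $X=1$. So it has a root $\lambda>1$, and McMullen's theorem applies.

The Perron--Frobenius theorem gives $u$ with some $\eta>0$, where $2+\eta$ is the largest eigenvalue of the weighted adjacency matrix of the diagram. The bipartite double cover of the diagram has the same largest eigenvalue. So the spectral radius $\lambda'$ of its bipartite Coxeter element satisfies $\lambda'+1/\lambda'+2=(2+\eta)^2$; see \cite[Section 5]{McMullen}. Hence $(2+\eta)^2>4.0264>(2+1/152)^2$. The last assertion holds because $B(u,u)<0$ and $B(u,\omega_s)<0$.
\end{proof}

\section{Shortest Non-reduced Factors} \label{factors}

Let $\ww=x_1 \cdots x_p$ be a word with product $w$, and extend its letters periodically by $x_{t+p}=x_t$. Put $g_t=x_1 \cdots x_t$ and $\beta_t=g_{t-1}\alpha_{x_t}$. Then $\beta_{t+p}=w\beta_t$, and we use this rule to define $\beta_t$ for all $t \in \ZZ$.

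Suppose that $\ww^k$ is reduced, where $k \geq 1$, but that some power of $\ww$ is not. Choose a non-reduced factor $x_a \cdots x_b$ of minimal length, with $1 \leq a \leq p$. Then $b>kp$. We put
$$e=\lceil b/p \rceil >k, \qquad \gamma=\beta_a, \qquad \gamma_i=w^i\gamma=\beta_{a+ip}.$$
As in \cite{EE}, we follow the root $\gamma$ along the word.

\begin{lemma} \label{bigon}
\begin{enumerate}
\item We have $\beta_b=-\gamma$, and $g_t^{-1}\gamma$ is negative for $a \leq t<b$.
\item We have $|B(\gamma_i,\beta_t)| \leq 2$ whenever $a \leq t-ip \leq b$.
\item The root $w^{-i}\gamma$ is positive for $-k<i \leq 0$, negative for $1 \leq i<e$, and positive for $e \leq i<e+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words $x_a \cdots x_{b-1}$ and $x_{a+1} \cdots x_b$ are reduced. So $x_{a+1} \cdots x_{b-1}\alpha_{x_b}$ is a positive root which $x_a$ makes negative. It therefore equals $\alpha_{x_a}$, and $\beta_b=-\gamma$. For $a \leq t<b$, the root $g_t^{-1}\gamma=(x_a \cdots x_t)^{-1}\alpha_{x_a}$ is negative because $x_a \cdots x_t$ is reduced. This proves (1).

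In (2) we may take $i=0$ and $a<t<b$. The roots $g_{a-1}^{-1}\gamma$ and $g_{a-1}^{-1}\beta_t$ are inversions of $x_a \cdots x_{b-1}$, so $B(\gamma,\beta_t)>-2$. The roots $g_a^{-1}\beta_b$ and $g_a^{-1}\beta_t$ are inversions of $x_{a+1} \cdots x_b$, so $B(-\gamma,\beta_t)>-2$.

The first claim in (3) holds because $\ww^k$ is reduced, and the second follows from (1). For $e \leq i<e+k$, the word $x_b \cdots x_{ip}$ is a factor of $\ww^k$. So $w^{-i}\gamma=-(x_b \cdots x_{ip})^{-1}\alpha_{x_b}$ is positive.
\end{proof}

Part (1) is already enough to recover Speyer's theorem, and we include the argument for completeness.

\begin{cor}[Speyer] \label{Cox}
If $W$ is infinite and irreducible, and each generator occurs exactly once in $\ww$, then every power of $\ww$ is reduced.
\end{cor}

\begin{proof}
Suppose not. Let $\theta(t)=-g_t^{-1}\gamma$ for $a \leq t<b$, and $\theta(t)=0$ otherwise. Let $\Theta(t)=\sum_{i \in \ZZ}\theta(t+ip)$. By Lemma~\ref{bigon}(1), we have $\Theta(t) \geq 0$ and $\Theta(t)=x_t\Theta(t-1)+\epsilon_t\alpha_{x_t}$, where $\epsilon_t$ counts those of $a$ and $b$ which are congruent to $t$ modulo $p$. Each coordinate of $\Theta$ is periodic and changes at most once in a period. So $\Theta$ is constant, and $B(\Theta,\alpha_{x_t})=\epsilon_t$. As $W$ is infinite and irreducible, the Perron--Frobenius theorem provides an antidominant vector $u$ with positive coordinates. Expanding $u$ gives $B(\Theta,u)>0$, and expanding $\Theta$ gives $B(\Theta,u) \leq 0$.
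\end{proof}

The upper bounds in Theorems~\ref{ByRank} and~\ref{ByDim} both come from the following more precise result. It says that, past the exponent $d+140$, only one kind of failure remains possible.

\begin{theorem} \label{Structure}
Let $W$ be infinite and irreducible of rank $n$, with finite parabolic subgroups of rank at most $d$, and let every generator occur in $\ww$. Suppose that $\ww^k$ is reduced for some $k>d+140$, but that not every power of $\ww$ is. Then $w$ normalizes a parabolic subgroup of type $(A_m)^q$, where $m$ is even,
$$qm \leq d-1 \qquad \text{and} \qquad k \leq q(m+1) \leq n.$$
\end{theorem}

Taking $d=n-1$, and using Corollary~\ref{Cox}, gives Theorem~\ref{ByRank}. Since $m$ is even, we have $q(m+1) \leq 3qm/2 \leq 3\lfloor (d-1)/2 \rfloor$, which gives the first assertion of Theorem~\ref{ByDim}.

\section{The Crucial Estimate} \label{crucial}

This section is devoted to the following statement, in which $W$ need not be infinite or irreducible.

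\begin{prop} \label{Key}
Suppose that every generator occurs in $\ww$ and that $\ww^{139}$ is reduced. Let $\Gamma$ be a finite set of roots such that $|B(\gamma,\gamma')| \leq 2$ and $|B(\gamma,\beta_t)| \leq 2$ for all $\gamma$, $\gamma' \in \Gamma$ and all $1 \leq t \leq 139p$. Then $B$ is positive semidefinite on the span of $\Gamma$.
\end{prop}

If the proposition failed, the next lemma would supply a vector of negative norm whose products with the $\beta_t$ are bounded. We will then show that such a vector must grow exponentially along the word, and that these two facts are incompatible.

\begin{lemma} \label{vector}
Let $A$ be a hyperbolic set of at least three roots. Then there are a vector $v=\sum_{\gamma \in A}c_\gamma\gamma$, an antidominant vector $v_0 \in Wv$, and numbers $N$, $\nu>0$ such that:
\begin{enumerate}
\item $\sum|c_\gamma| \leq N$ and $2N+1 \leq 113\nu$;
\item $B(v_0,v_0)<0$;
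\item for each $s$ in the support of $v_0$, we have $[v_0]_s \geq \nu$ and $-B(v_0,\alpha_s) \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the span of $A$, let $G$ be generated by the reflections in $A$, and let $\Pi$ be the canonical simple system of $G$. It is a basis of $U$. Its diagram is connected, since otherwise $A$ would split into two orthogonal parts. By the Perron--Frobenius theorem, some positive combination $u$ of $\Pi$ has $B(u,\pi)<0$ for all $\pi \in \Pi$. Name the cones $\pm\LL$ so that $u \in \LL$. After changing the signs of some elements of $A$, we may assume that the dual basis of $A$ lies in $\LL$. Put
$$\Delta=\{x \in U : B(x,\gamma) \leq 0 \text{ for } \gamma \in A\} \subseteq \LL, \qquad C=\{x \in U : B(x,\pi) \leq 0 \text{ for } \pi \in \Pi\}.$$

Let $x$ be an interior point of $\Delta$. A positive root $\beta$ of $G$ with $B(x,\beta)>0$ is orthogonal to a point of the segment from $u$ to $x$. This segment is a compact subset of the interior of $\LL$, so these roots form a bounded, and hence finite, set. If $B(x,\pi)>0$ for some $\pi \in \Pi$, then reflecting $x$ in $\pi$ lowers their number by one. Thus $x \in gC$ for some $g \in G$. For each root $\beta$ of $G$, the function $B(\cdot,\beta)$ is nonnegative or nonpositive throughout $gC$. So $gC \subseteq \Delta$, and therefore $C \subseteq \LL$.

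The edges of $C$ are orthogonal to the maximal proper subsets of $\Pi$, so these subsets are positive semidefinite and $\Pi$ is hyperbolic. As $|\Pi| \geq 3$, no entry of its Gram matrix is below $-2$. So this is the standard Gram matrix of the Coxeter group $G$, and Lemma~\ref{diagram} applies. Normalize $u$ as in that lemma.

Define $\rho=\sum\rho_\pi\pi$ by $B(\rho,\pi)=-1$ for all $\pi \in \Pi$. It is an interior point of $C$. Pairing it with the dual basis of $\Pi$ shows that each $\rho_\pi$ is positive. Put
$$N=-B(\rho,\rho)=\sum\rho_\pi, \qquad \nu=\min\rho_\pi.$$
By \eqref{Lorentz}, we have $\eta N \leq B(u,\rho)^2=(\sum u_\pi)^2 \leq 10$, so $N \leq 1520$. Also $N \geq 1/2$, because $-1=B(\rho,\pi) \geq -2N$. The vector $\rho-\rho_\pi\pi$ has nonnegative norm, which says that $-N+2\rho_\pi+2\rho_\pi^2 \geq 0$. So $2N+1 \leq (2\nu+1)^2$, and in particular $\nu>1/5$. If $\nu \leq 27$, then $(2N+1)/\nu \leq 4\nu+4+1/\nu<113$. If $\nu \geq 27$, then $(2N+1)/\nu \leq 3041/27<113$.

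Now take $v=g\rho \in \Delta$. Its coordinates $c_\gamma=-B(v,\omega_\gamma)$ are nonnegative. For $\gamma \in A$, the number $-B(v,\gamma)$ is nonnegative, and it is the sum of the coordinates of the root $g^{-1}\gamma$ in the basis $\Pi$. So it is at least $1$, and $N=-\sum c_\gamma B(v,\gamma) \geq \sum c_\gamma$. This proves (1).

By Lemma~\ref{anti}(2), there is $h \in W$ with $h\Pi$ positive and $v_0=h\rho$ antidominant. Then (2) is clear. If $s$ is in the support of $v_0$, then $[h\pi]_s \geq 1$ for some $\pi \in \Pi$. So $[v_0]_s \geq \nu$ and $-B(v_0,\alpha_s) \leq -B(v_0,h\pi)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Key}]
Suppose not. Then $\Gamma$ has a hyperbolic subset $A$, and $|A| \geq 3$ because $|B(\gamma,\gamma')| \leq 2$. Take $v$, $v_0$, $N$ and $\nu$ from Lemma~\ref{vector}. Then
\begin{equation} \label{steps}
|B(v,\beta_t)| \leq 2N \qquad \text{for } 1 \leq t \leq 139p.
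\end{equation}
As $B(v_0,v_0)<0$, the support of $v_0$ has a subset $L$ with $\Pi_L$ hyperbolic. From now on $u$, $\eta$, $\omega_s$ and $\LL \subset V_L$ are those of Lemma~\ref{diagram} for $W_L$, and unmarked sums run over $s \in L$. Put $\sigma=\sum u_s \leq \sqrt{10}$. Note that $\sum u_s\omega_s=u/\eta$, and that $[x]_s=-B(x,\omega_s)$ for $x \in V_L$.

\smallskip
\textbf{Step 1: Each coordinate is small at some moment in each period.} Put $v(t)=g_t^{-1}v$. By Lemma~\ref{anti}(1), we have $v(t) \geq v_0 \geq 0$. For $s \in L$, let
$$y_s=\min_{0 \leq t \leq p}[v(t)]_s, \qquad y'_s=\min_{138p \leq t \leq 139p}[v(t)]_s.$$
We have $v(t)=v(t-1)-B(v,\beta_t)\alpha_{x_t}$. Since $s$ occurs in $\ww$, there is a $t$ between $1$ and $p$ such that $x_t=s$ and $y_s$ is one of $[v(t-1)]_s$ and $[v(t)]_s$. By \eqref{steps},
$$2y_s+2N \geq [v(t-1)]_s+[v(t)]_s=-\sum_{r \in S \setminus \{s\}}B(\alpha_r,\alpha_s)[v(t)]_r \geq -\sum_{r \in L \setminus \{s\}}B(\alpha_r,\alpha_s)y_r.$$
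In other words, $-B(\sum_{r \in L}y_r\alpha_r,\alpha_s) \leq 2N$. Multiply by $u_s$ and sum. The same argument applies in the last period, so
\begin{equation} \label{minima}
\sum u_sy_s \leq 2N\sigma/\eta, \qquad \sum u_sy'_s \leq 2N\sigma/\eta.
\end{equation}

\smallskip
\textbf{Step 2: Projection to $V_L$.} For $s \in L$, put $\mu_s=-B(v_0,\alpha_s)$, so $0 \leq \mu_s \leq 1$. The orthogonal projection of $v_0$ to $V_L$ is $z=\sum\mu_s\omega_s \in \LL$, and $gz-z=gv_0-v_0$ for all $g \in W_L$. The vector $z-\sum[v_0]_s\alpha_s$ is the projection of a nonnegative combination of simple roots outside $\Pi_L$. So it has nonpositive product with each root in $\Pi_L$. It therefore lies in $\LL$, and by \eqref{Lorentz} its coordinates are nonnegative. Thus $[z]_s \geq \nu$ for $s \in L$. Computing $-B(z,u)$ in two ways gives $\eta\sum u_s[z]_s=\sum u_s\mu_s$. Since $\mu_s \leq 1$ and $u_s \leq 1$, we obtain
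\begin{equation} \label{zbounds}
\sum u_s[z]_s \leq \sigma/\eta, \qquad -B(z,z)=\sum\mu_s[z]_s \geq \nu\sum u_s\mu_s \geq \eta\nu^2\sigma.
\end{equation}

\smallskip
\textbf{Step 3: Comparison with a Coxeter element.} Let $c$ be the product of the elements of $L$, in the order of their first occurrences in $\ww$. Fix $s$, $r \in L$. Choose $t \leq p$ and $t' \geq 138p$ at which the minima $y_s$ and $y'_r$ are attained. Write $v=hv_0$, and put $f=g_t^{-1}h$ and $f'=g_{t'}^{-1}h$. Then $v(t)=fv_0$, $v(t')=f'v_0$ and
$$f(f')^{-1}=x_{t+1} \cdots x_{t'}.$$
The word on the right is reduced and contains $137$ copies of $\ww$. So $c^{137} \leq f(f')^{-1}$ in Bruhat order. It follows that the concatenation of reduced words for $f$ and $(f')^{-1}$ has a subword which is a reduced word for $c^{137}$. All letters of this subword lie in $L$. Thus
$$c^{137}=f_1f_2^{-1}, \qquad \text{with } f_1, f_2 \in W_L, \quad f_1 \leq f, \quad f_2 \leq f'.$$
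By Lemma~\ref{anti}(1), we have $f_1z=z+f_1v_0-v_0 \leq z+v(t)$, and likewise $f_2z \leq z+v(t')$. Therefore
$$0 \leq -B(f_1z,\omega_s) \leq [z]_s+y_s, \qquad 0 \leq -B(f_1z,c^{137}\omega_r)=[f_2z]_r \leq [z]_r+y'_r.$$
The last inequality of \eqref{Lorentz}, with $f_1z$ in the role of $z$, now gives
$$B(z,z)\,B(\omega_s,c^{137}\omega_r) \leq 2\,([z]_s+y_s)([z]_r+y'_r).$$

The elements $f_1$ and $f_2$ depended on $s$ and $r$, but they no longer appear. Multiply by $u_su_r$ and sum over $s$ and $r$. By \eqref{minima} and \eqref{zbounds},
$$\eta^{-2}B(z,z)\,B(u,c^{137}u) \leq 2(2N+1)^2\sigma^2\eta^{-2}.$$
Let $\lambda>1.176$ be an eigenvalue of $c$ on $V_L$. Since $B(u,u)=-\eta$, the left side is at least $\nu^2\sigma\lambda^{137}/2$, by \eqref{translate} and \eqref{zbounds}. So
$$\lambda^{137} \leq 4\left(\frac{2N+1}{\nu}\right)^2\frac{\sigma}{\eta^2} \leq 4 \cdot 113^2 \cdot \sqrt{10} \cdot 152^2<3.8 \cdot 10^9.$$
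But $1.176^{137}>4.4 \cdot 10^9$, a contradiction.
\end{proof}

\section{Completing the Proof} \label{finish}

We now prove Theorem~\ref{Structure}. Assume its hypotheses, and return to the notation of Section~\ref{factors}.

\begin{lemma} \label{definite}
The form $B$ is positive definite on the span of all the $\gamma_i$, $i \in \ZZ$.
\end{lemma}

\begin{proof}
Since $a \leq p$ and $b>(d+141)p$, Lemma~\ref{bigon}(2) shows that $\Gamma=\{\gamma_{-d-2},\ldots,\gamma_{-1}\}$ satisfies the hypotheses of Proposition~\ref{Key}. Translating by $w^{d+2}$, we see that $B$ is positive semidefinite on the span of $\gamma_0,\ldots,\gamma_{d+1}$.

Let $j$ be minimal such that the Gram matrix of $\gamma_0,\ldots,\gamma_j$ is not positive definite. Finite parabolic subgroups have rank at most $d$, so $j \leq d$. If $\gamma_j$ lies in the span of $\gamma_0,\ldots,\gamma_{j-1}$, then this positive definite space is $w$-invariant, and we are done. So suppose that $\gamma_0,\ldots,\gamma_j$ are linearly independent. We will place $\gamma$ in an affine parabolic subgroup, and then reach a contradiction.

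The span of $\gamma_0,\ldots,\gamma_j$ has a one-dimensional radical. Consider the canonical simple system of the group generated by their reflections. By the Perron--Frobenius theorem, the radical is spanned by a positive combination $v$ of one connected component $\Pi'$ of this system. Every root of the group lies in the span of a single component, so some $\gamma_i$ lies in the span of $\Pi'$. Also $B(v,wv)=0$, because $v$ is isotropic and both vectors lie in the positive semidefinite span of $\gamma_0,\ldots,\gamma_{d+1}$.

By Lemma~\ref{anti}(2), there is $h \in W$ with $h\Pi'$ positive and $v_0=hv$ antidominant. Let $J$ be the support of $v_0$. Put $\mu_s=-B(v_0,\alpha_s)$ and $K=\{s \in S : \mu_s=0\}$. As $B(v_0,v_0)=0$, the set $K$ consists of $J$ and the generators not adjacent to $J$. Each component of $J$ is affine, as its Gram matrix has a positive null vector.

We claim that $w'=hwh^{-1}$ lies in $W_K$. Otherwise $w' \geq s$ for some $s \notin K$. Then $w'v_0 \geq v_0+\mu_s\alpha_s$ by Lemma~\ref{anti}(1), so $0=B(v_0,w'v_0) \leq -\mu_s^2<0$. This proves the claim. Now some $h\gamma_i$ is supported on a component $J'$ of $J$, and $w'$ acts on $V_{J'}$ as an element of $W_{J'}$. Hence $h\gamma \in V_{J'}$.

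The group $W_{J'}$ fixes the radical of $V_{J'}$, and it acts on the quotient through an irreducible Weyl group of rank at most $d$. Let $\tau$ be the image of $(w')^{-1}$ in this Weyl group. There is a nonzero polynomial $\phi$, with nonnegative coefficients and of degree less than $k$, such that $(1-\tau)\phi(\tau)=0$. In the classical types, remove all factors $X-1$ from the characteristic polynomial of $\tau$; what remains is a product of polynomials $1+X+\cdots+X^{r-1}$ and $1+X^r$. In the exceptional types, the order $r$ of $\tau$ is at most $30$, and we take $1+X+\cdots+X^{r-1}$.

It follows that $(1-w^{-1})^2\phi(w^{-1})\gamma=0$. So $F(i)=\hgt(w^{-i}\phi(w^{-1})\gamma)$ is a polynomial in $i$ of degree at most one. But Lemma~\ref{bigon}(3) gives $F(1-k)>0$, $F(1)<0$ and $F(e)>0$, which is impossible.
\end{proof}

So the reflections in the $\gamma_i$ generate a finite group. Let $P$ be the smallest parabolic subgroup containing it. Then $P$ is finite and is normalized by $w$. Let $\Phi_P^+$ be its set of positive roots and $\Pi_P$ its canonical simple system. Write $w=w_P\delta$, with $w_P \in P$ and $\delta\Pi_P=\Pi_P$.

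The inversions of $w$ which lie in $\Phi_P^+$ are the inversions of $w_P$ in the Coxeter group $P$, and $\gamma$ is one of them. The $\delta$-orbits in $\Pi_P$ which meet the support of $w_P$ generate a parabolic subgroup, which is normalized by $w$ and has $\gamma$ as a root. By minimality, this subgroup is $P$. So $w$ has at least $o$ inversions in $\Phi_P^+$, where $o$ is the number of $\delta$-orbits in $\Pi_P$. The roots $\beta_1,\ldots,\beta_{kp}$ are distinct and positive, and at least $ko$ of them are roots of $P$. Therefore
\begin{equation} \label{count}
k \leq |\Phi_P^+|/o.
\end{equation}
By minimality again, $\delta$ permutes the irreducible components of $P$ transitively. Let $q$ be their number.

\begin{lemma} \label{several}
We have $q \geq 2$.
\end{lemma}

\begin{proof}
Suppose that $P$ is irreducible. The right side of \eqref{count} is at most $m+1$ in type $A_m$, and at most $m$ in types $B_m$ ($m \geq 3$) and $D_m$ ($m \geq 5$). It is at most $15$ in types $D_4$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. As $k>d+140$, the group $P$ must be dihedral, of order $2m$ with $m \geq k$. Let $U$ be the Euclidean plane spanned by its roots; these are the only roots in $U$. For $x \in V$, put $Q(x)=B(x_U,x_U)$, where $x_U$ is the orthogonal projection of $x$ to $U$.

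We first show that $Q(\beta_t) \leq 8$ for all $t$. By Lemma~\ref{bigon}(3), the element $w^2$ acts nontrivially on $U$, so $w$ acts as a rotation through an angle $\theta$ with $0<\theta<\pi$. The roots $w^{-i}\gamma$ lie in the half plane $\hgt<0$ for $1 \leq i<e$, and in the opposite half plane for $i=0$ and $i=e$. Thus $(e-2)\theta<\pi<e\theta$. Since $b-a>(e-2)p$, Lemma~\ref{bigon}(2) gives $|B(\gamma_i,\beta_t)| \leq 2$ for at least $e-2$ consecutive values of $i$. As $e>140$, two of these $\gamma_i$ form an angle between $\pi/3$ and $2\pi/3$. Their Gram matrix has eigenvalues at least $1$, so $Q(\beta_t) \leq 2^2+2^2$.

Next we show that $Q(\beta)>8$ for every root $\beta$ which is neither in $U$ nor orthogonal to $U$. For this we may conjugate, and assume that $P=W_{\{s,s'\}}$. The group generated by $P$ and the reflection in $\beta$ has a canonical simple system $\{\alpha_s,\alpha_{s'},\xi\}$, with $\xi \notin U$. The root $\xi$ is not orthogonal to $U$, since otherwise $\beta=\pm\xi$. So one of $B(\xi,\alpha_s)$ and $B(\xi,\alpha_{s'})$ is at most $-1$, and the other is at most $0$. Inverting the Gram matrix of $\alpha_s$ and $\alpha_{s'}$ gives
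$$Q(\xi) \geq \frac{1}{2\sin^2(\pi/m)}>8.$$
We have $\beta \in \kappa\xi+U$, with $|\kappa| \geq 1$. Comparing the components orthogonal to $U$ gives $Q(\beta)-2=\kappa^2(Q(\xi)-2)$, so $Q(\beta)>8$.

Thus each $\beta_t$ lies in $U$ or is orthogonal to $U$. The reflections in $\beta_1,\ldots,\beta_p$ generate the same group as $x_1,\ldots,x_p$, which is $W$. So $W$ preserves $U$, and every simple root lies in $U$ or is orthogonal to $U$. As $W$ is irreducible, this forces $V=U$. Then $W$ is finite, a contradiction.
\end{proof}

Conjugating $\Pi_P$ and $\delta$ together, we may assume for the rest of the proof that $\Pi_P=\Pi_I$ for some $I \subseteq S$. We use Deodhar's factorization \cite[Proposition 5.5]{Deodhar}. Since $W_I$ is finite and $\delta\Pi_I=\Pi_I$, it gives $\delta=\delta_r \cdots \delta_1$ and subsets $I=I_0,I_1,\ldots,I_r=I$ of $S$ with $\delta_i\Pi_{I_{i-1}}=\Pi_{I_i}$. Here $\delta_i$ lies in a finite group $W_{K_i}$, where $K_i \supseteq I_{i-1} \cup I_i$ and $|K_i|=|I|+1$. As $\delta \neq 1$, we get $|I| \leq d-1$.

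A connected diagram of finite type other than $A$ has exactly one branch vertex or exactly one edge with label at least $4$, and not both. Every connected subdiagram not of type $A$ has this same branch vertex or edge. So $\delta_i$ takes a component of $I_{i-1}$ which is not of type $A$ to a component of $I_i$ with the same branch vertex or edge. Such a component of $I$ would therefore be preserved by $\delta$. Since $q \geq 2$, we conclude that $I$ has type $(A_m)^q$ for some $m$, with $qm \leq d-1$.

We have $|\Phi_P^+|=qm(m+1)/2$. If $\delta^q$ acts trivially on $\Pi_I$, then $o=m$. Otherwise $\delta^q$ reverses each component, and $o=\lceil m/2 \rceil$. Since $k>qm$, the bound \eqref{count} shows that $\delta^q$ reverses each component, that $m$ is even, and that $k \leq q(m+1)$.

It remains to see that $q(m+1) \leq n$. The numbers $B(\alpha_s,\alpha_t)$ generate a ring of algebraic integers. This ring maps onto a field $\mathbb{F}$ whose characteristic divides $m+1$, and is therefore odd. Reduce the form $B$ and the action of $W$ to $\mathbb{F}^S$. For each component of $I$, with simple roots $\alpha_1,\ldots,\alpha_m$ in order along the path, consider the vector $\alpha_1+2\alpha_2+\cdots+m\alpha_m$. Because $m+1=0$ in $\mathbb{F}$, it is orthogonal to $\Pi_I$, and reversing the path negates it. These vectors span a space $Y$ of dimension $q$, on which $\delta^q$ acts by $-1$. A vector of $Y$ which is also orthogonal to $\Pi_{S \setminus I}$ is fixed by $W$, and so is zero. Hence $q \leq |S \setminus I|=n-qm$. This proves Theorem~\ref{Structure}.

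\medskip

The hypotheses on $W$ and $\ww$ can be dropped at the cost of one more term.

\begin{cor} \label{General}
Let $W$ be any Coxeter group of rank $n$, with finite parabolic subgroups of rank at most $d$, and let $M$ be the largest finite $m_{st}$. Let $k>M/2$, and suppose that either $k \geq n+140$ or $k>\max(d+140,\,3\lfloor (d-1)/2 \rfloor)$. Then an element $w \in W$ is straight if and only if $\ell(w^k)=k\ell(w)$.
\end{cor}

\begin{proof}
Lengths add over the connected components of the support of $w$. So we may assume that $W$ is irreducible and that $w \neq 1$ has full support. If $W$ is infinite, apply the upper bounds just proved. If $W$ is finite of rank $r$, with Coxeter number $h$, then $\ell(w^k)=k\ell(w)$ would give $kr \leq rh/2$. This is impossible, as $h/2 \leq \max(r,15,M/2)<k$.
\end{proof}

The condition $k>M/2$ is necessary, as one sees by taking $w=st$ with $m_{st}=M$.

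\section{Sharpness of the Exponents} \label{sharp}

\begin{prop} \label{ExRank}
Let $n \geq 4$. Let the diagram of $W$ be the path $s_1,\ldots,s_n$, with label $\infty$ on the first edge and label $3$ on the others. If $\ww=s_1 (s_2s_3s_2) s_4 \cdots s_n$, then $\ww^{n-2}$ is reduced and $\ww^{n-1}$ is not.
\end{prop}

\begin{proof}
The roots $\alpha_1$, $\alpha_2+\alpha_3$, $\alpha_4,\ldots,\alpha_n$ are the simple roots of an infinite irreducible reflection subgroup, whose diagram is a path of the same kind. The element $w$ is a Coxeter element of this subgroup. By Corollary~\ref{Cox}, the roots $w^i\beta_t$ are positive for all $i \geq 0$ and all $t$ between $1$ and $n+1$ other than $2$ and $4$.

The remaining roots are $\beta_2=2\alpha_1+\alpha_2$ and $\beta_4=\alpha_3$. If a vector is supported on $s_1,\ldots,s_j$, with $3 \leq j<n$, then $w$ triples its first coordinate and sends it to a vector supported on $s_1,\ldots,s_{j+1}$. So $w^i\beta_2$ is positive for $0 \leq i \leq n-3$. Finally, $w^i\beta_4=\alpha_3+\cdots+\alpha_{3+i}$ for $0 \leq i \leq n-3$, while $w^{n-2}\beta_4=-\beta_2$.
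\end{proof}

If $d \geq 285$ and $q=\lfloor (d-1)/2 \rfloor$, then $3q \geq d+140$ and $2q+1 \leq d$. So the following proposition proves the last assertion of Theorem~\ref{ByDim}.

\begin{prop} \label{ExDim}
For each $q \geq 6$, there is an infinite irreducible Coxeter group, with finite parabolic subgroups of rank at most $2q+1$, and a word $\ww$ containing all of its generators, such that $\ww^{3q}$ is reduced and $\ww^{3q+1}$ is not.
\end{prop}

\begin{proof}
Take generators $s_j$, for $j \in \ZZ/(5q+1)$, and two more generators $y$ and $z$. Put $I=\{s_0,\ldots,s_{2q-1}\}$. A pair $s_i$, $s_j$ has label $3$ if the cyclic distance from $i$ to $j$ is $q$, and label $2$ if it is any other number from $1$ to $2q$. The pair $y$, $s_0$ has label $4$. The generator $y$ commutes with the rest of $I$, and $z$ commutes with all of $I$. Every other label is $\infty$. Thus $I$ has type $(A_2)^q$, with components $\{s_i,s_{i+q}\}$ for $0 \leq i<q$.

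Consider a set of generators with no label $\infty$. If it contains $y$ or $z$, then it lies in $I \cup \{y\}$ or $I \cup \{z\}$. Otherwise, after rotating the indices, we may assume that it contains $s_0$. Its indices then lie between $-2q$ and $2q$, and include at most one of $j$ and $j-2q-1$ for each $j$ from $1$ to $2q$. So finite parabolic subgroups have rank at most $2q+1$.

The element $c_j=s_js_{j+q}s_{j+2q}$ sends $\alpha_j$ to $\alpha_{j+q}$, sends $\alpha_{j+q}$ to $\alpha_{j+2q}$, and fixes the other $\alpha_i$ with $j<i<j+2q$. It follows that $c=c_{5q} \cdots c_1c_0$ sends $(\alpha_i,\alpha_{i+q})$ to $(\alpha_{i-1},\alpha_{i-1+q})$ for $0<i<q$, and sends $(\alpha_0,\alpha_q)$ to $(\alpha_{q-1},\alpha_{2q-1})$. Let $f$ be the product of the longest element of $\langle y,s_0,s_q \rangle$, which has type $B_3$, and the longest element of $\langle s_0,s_q \rangle$. It exchanges $\alpha_0$ and $\alpha_q$, and fixes the rest of $\Pi_I$. So $g=fc$ preserves $\Pi_I$ and permutes the components of $I$ cyclically, and $g^q$ reverses each component. The same is true of $\delta=gz$.

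Let $\mathbf{g}$ be a reduced word for $g$; it is nonempty and does not contain $z$. We claim that $(\mathbf{g}z)^k$ is reduced for every $k$. The only braid moves involving $z$ commute it with a letter of $I$. So any sequence of braid moves leads to a word $\mathbf{g}_1z \cdots \mathbf{g}_kz\,\mathbf{g}_{k+1}$ in which $\mathbf{g}_1,\ldots,\mathbf{g}_k$ represent elements of $W_IgW_I=W_Ig$. As $g\Pi_I=\Pi_I$, the element $g$ is the unique shortest one in this coset. Counting letters shows that $\mathbf{g}_1,\ldots,\mathbf{g}_k$ are reduced words for $g$ and that $\mathbf{g}_{k+1}$ is empty. So two equal letters never become adjacent, and the claim follows from Tits' solution of the word problem \cite[Section 8.1]{Humph}.

Now let $\ww=s_0\mathbf{g}z$. Then $w^k=u_k\delta^k$, where
$$u_k=s_0\,(\delta s_0\delta^{-1}) \cdots (\delta^{k-1}s_0\delta^{1-k}) \in W_I.$$
Since $\delta$ preserves $\Pi_I$, we have $\ell(w^k)=\ell(u_k)+k\ell(\delta)$. The factors of $u_k$ are generators. They visit the $q$ components of $I$ in turn, and alternate within each component. So $u_{3q}$ is the longest element of $W_I$, of length $3q$. Hence $\ww^{3q}$ is reduced and $\ww^{3q+1}$ is not.

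Finally, restrict $\ww$ to a connected component of its support on which the power $3q+1$ is not reduced, and replace $W$ by the corresponding parabolic subgroup. This subgroup is infinite, since otherwise the proof of Corollary~\ref{General} would give $3q \leq \max(2q+1,15)$.
\end{proof}

\end{document}
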